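\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\hb}[1]{\overline{\mathcal{#1}}}
\newcommand{\ov}{\overline}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{div}}
\newcommand{\CH}{\widehat{\mathrm{CH}}}
\newcommand{\avol}{\widehat{\mathrm{vol}}}
\newcommand{\adeg}{\widehat{\deg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{An arithmetic bigness theorem in every codimension and its application to heights of subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

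\begin{abstract}
Song's high-codimensional Yuan's inequality compares products of nef Hermitian line bundles through their intersection numbers with other nef line bundles. We show that the difference of the two sides is a limit of effective arithmetic cycles, and that this holds with the optimal constant.

More precisely, let $\hb L_1,\ldots,\hb L_k,\hb M$ be nef on an arithmetic variety of relative dimension $d$. We prove that $\hb M^k-\hb L_1\cdots\hb L_k$ has volume at least $(\hb M^{d+1})-\binom{d+1}{k}(\hb L_1\cdots\hb L_k\cdot\hb M^{d+1-k})$. When this number is positive, a multiple of the class is represented by an effective cycle with a positive Green current. The case $k=1$ is Yuan's bigness theorem.

The class stays effective on every subvariety that meets a fixed dense open set. We deduce a height inequality for subvarieties, and a description of the higher arithmetic degrees of a rational map in terms of heights.
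\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Intro}

Let $\mc X$ be an arithmetic variety of relative dimension $d\geq1$ with generic fiber $X$, and let $\hb L,\hb M$ be nef Hermitian line bundles on $\mc X$. Yuan's bigness theorem \cite{Yua08}, the arithmetic form of an inequality of Siu \cite{Siu93}, states that
\begin{equation}\label{YuanIneq}
\avol(\hb M-\hb L)\geq\big(\hb M^{d+1}\big)-(d+1)\big(\hb L\cdot\hb M^{d}\big).
\end{equation}
This is an existence theorem. If the right side is positive, then a multiple of $\hb M-\hb L$ is an effective arithmetic divisor, and so $h_{\hb M}\geq h_{\hb L}$ on a dense open subset of $X$.

Dang \cite{Dan20} extended Siu's inequality to cycles. He showed that, on a projective variety, an explicit multiple of $M^k$ minus $L_1\cdots L_k$ is pseudo-effective. In order to study the higher arithmetic degrees of \cite{DGHLS22}, Song \cite[Theorem 2.5]{Son23} proved the arithmetic inequality
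\begin{equation}\label{SongIneq}
\hb L_1\cdots\hb L_k\cdot\Theta\leq(d+2-r-k)^k\,\frac{\big(\hb L_1\cdots\hb L_k\cdot\hb M^{d+1-r-k}\cdot\Theta\big)}{\big(\hb M^{d+1-r}\cdot\Theta\big)}\cdot\hb M^k\cdot\Theta,
\end{equation}
where $\Theta=\hb N_1\cdots\hb N_r$ and all the Hermitian line bundles are nef. Hu and Song \cite[Theorem 2.5]{HS26} later derived a version with a larger constant from the arithmetic Hodge index theorem. For geometric intersection numbers the best constant is a binomial coefficient, by Lehmann--Xiao \cite{LX17} and Jiang--Li \cite{JL23}.

Unlike the theorems of Yuan and Dang, \eqref{SongIneq} is a numerical statement. It asserts an inequality after both sides are intersected with further nef Hermitian line bundles, and it produces no cycle. Effectivity is not a formal consequence of such inequalities: on the fourth power of an elliptic curve with complex multiplication, some quadratic polynomials in divisor classes are nonnegative on all products of two nef divisors and yet are not pseudo-effective \cite{DELV11}. In this paper we extend all three conclusions of Yuan's theorem to every codimension, namely the volume bound, the effective cycle and the height inequality.

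\subsection{Definitions and main results}
An arithmetic cycle $(Z,g)$ is \emph{effective} if $Z$ is an effective cycle and $g$ is a positive current. A class is effective if it is a nonnegative linear combination of classes of effective arithmetic cycles. Let $S^k(\mc X)$ be the $k$-th symmetric power of the real vector space $\widehat{\mathrm{Pic}}(\mc X)\otimes_{\mb Z}\mb R$. Its elements are homogeneous polynomials of degree $k$ in Hermitian line bundles, and each $\Phi\in S^k(\mc X)$ has an arithmetic cycle class $[\Phi]$ of codimension $k$. Details are recalled in Section \ref{SecEff}.

\begin{definition}\label{Def}
Let $\Phi,\Psi\in S^k(\mc X)$, and fix an ample Hermitian line bundle $\hb A$ on $\mc X$.
\begin{enumerate}
\item We call $\Phi$ \emph{effective over} an open set $U\subset X$ if $[\varphi^*\Phi]$ is effective for every morphism $\varphi:\mc W\ra\mc X$ of arithmetic varieties whose image meets $U$. We call $\Phi$ \emph{generically effective} if this holds for some dense $U$.
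\item We write $\Psi\preceq\Phi$ if $\Phi-\Psi+\eps\hb A^k$ is generically effective for every $\eps>0$.
\item The \emph{volume} $\avol(\Phi)$ is the supremum of $(\hb P^{d+1})$ over all birational morphisms $\mu:\mc X'\ra\mc X$ and nef Hermitian $\mb Q$-line bundles $\hb P$ on $\mc X'$ such that $\mu^*\Phi-\hb P^k$ is generically effective. It is $0$ if there is no such pair.
\end{enumerate}
\end{definition}

If $\Phi$ is generically effective, then $[\Phi]$ is effective, since we may take $\varphi=\mathrm{id}$. The volume is modeled on Lehmann's volume of cycle classes \cite{Leh16}. For a Hermitian line bundle it is the usual arithmetic volume, by the arithmetic Fujita approximation.

Our main result reduces to \eqref{YuanIneq} when $k=1$.

\begin{thm}[Theorem \ref{Big2}]\label{Big}
Let $1\leq k\leq d+1$, and let $\hb L_1,\ldots,\hb L_k,\hb M$ be nef Hermitian line bundles on $\mc X$. Then
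\[
\avol\big(\hb M^k-\hb L_1\cdots\hb L_k\big)\geq\big(\hb M^{d+1}\big)-\binom{d+1}{k}\big(\hb L_1\cdots\hb L_k\cdot\hb M^{d+1-k}\big).
\]
If the right side is positive, then $\hb M^k-\hb L_1\cdots\hb L_k$ is generically effective. In particular, a positive multiple of its class in $\CH^k(\mc X)$ is represented by an effective cycle with a positive Green current.
\end{thm}

It is proved together with the following strengthening of \eqref{SongIneq}.

\begin{thm}[Theorem \ref{Siu2}]\label{Siu}
Let $k\geq1$ and $r\geq0$ with $k+r\leq d+1$. Let $\hb L_1,\ldots,\hb L_k$, $\hb M$, $\hb N_1,\ldots,\hb N_r$ be nef Hermitian line bundles on $\mc X$, and put $\Theta=\hb N_1\cdots\hb N_r$. If $(\hb M^{d+1-r}\cdot\Theta)>0$, then
\[
\hb L_1\cdots\hb L_k\cdot\Theta\preceq\binom{d+1-r}{k}\frac{\big(\hb L_1\cdots\hb L_k\cdot\hb M^{d+1-r-k}\cdot\Theta\big)}{\big(\hb M^{d+1-r}\cdot\Theta\big)}\cdot\hb M^k\cdot\Theta.
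\]
\end{thm}

The relation $\preceq$ implies the numerical one, and $\binom{d+1-r}{k}\leq(d+2-r-k)^k$. The constant cannot be lowered in either theorem, for any $d$, $k$ and $r$. When $2k\leq d+1$, the volume bound is also the best possible function of the two intersection numbers in it; we do not claim this for larger $k$. See Proposition \ref{Sharp}.

Generic effectivity gives an inequality for the heights of individual subvarieties.

\begin{thm}[Theorem \ref{Ht2}]\label{Ht}
Let $X$ be a projective variety of dimension $d\geq1$ over a number field, with an ample line bundle $A$. Let $1\leq k\leq d+1$, and let $\ov L_1,\ldots,\ov L_k,\ov M$ be nef adelic line bundles on $X$ with
\[
\big(\ov M^{d+1}\big)>\binom{d+1}{k}\big(\ov L_1\cdots\ov L_k\cdot\ov M^{d+1-k}\big).
\]
Then there are $\eps>0$ and a dense open set $U\subset X$ such that every subvariety $V$ of dimension $k-1$ meeting $U$ satisfies
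\[
\big(\ov M^k\cdot V\big)\geq\big(\ov L_1\cdots\ov L_k\cdot V\big)+\eps\big(A^{k-1}\cdot V\big).
\]
\end{thm}

Finally, let $f$ be a dominant rational self-map of a normal projective variety $X$ over $\mb Q$. Extend it to a rational self-map $F$ of an integral model $\mc X$ carrying an ample Hermitian line bundle $\hb H$, and let $\pi_1,\pi_2$ be the projections from the graph of $F$. As in \cite{Son23}, put
\[
\adeg_k(F)=\big(\pi_2^*\hb H^k\cdot\pi_1^*\hb H^{d+1-k}\big),\qquad
\adeg_k(F,\mc V)=\big(\pi_2^*\hb H^k\cdot\pi_1^{\#}\mc V\big).
\]
Here $\mc V$ is the closure of a subvariety $V\subset X$ of dimension $k-1$, and $\pi_1^{\#}$ is the strict transform. Song proved that $\alpha_k(f)=\lim_n\adeg_k(F^n)^{1/n}$ exists and equals $\max\{\lambda_k(f),\lambda_{k-1}(f)\}$, where the $\lambda_i(f)$ are the dynamical degrees \cite[Theorem 3.2]{Son23}. Hu and Song \cite{HS26} bounded $\adeg_k(F^n)/\alpha_k(f)^n$ by a polynomial in $n$. We consider the factor by which $f$ can expand heights of general subvarieties,
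\[
\rho_k(f)=\inf_U\ \sup_{V\cap U\neq\emptyset}\frac{\adeg_k(F,\mc V)}{\big(\hb H^k\cdot\mc V\big)},
\]
where $U$ runs over the dense open subsets of $X$ on which $f$ is defined.

\begin{thm}[Theorem \ref{Dyn2}]\label{Dyn}
For $1\leq k\leq d$ we have
\[
\frac{\adeg_k(F)}{\big(\hb H^{d+1}\big)}\leq\rho_k(f)\leq\binom{d+1}{k}\frac{\adeg_k(F)}{\big(\hb H^{d+1}\big)}.
\]
Consequently $\lim_n\rho_k(f^n)^{1/n}=\max\{\lambda_k(f),\lambda_{k-1}(f)\}$.
\end{thm}

The main difficulty is the positivity of the Green current. In \cite{Son23}, an auxiliary bundle $\hb N$ is replaced by $\frac1m\di(s)$ for a section $s$ of $m\mc N$. The error is a current involving $\frac1m\log\|s\|$. It has small mass, which suffices for intersection numbers, but it is unbounded. We replace $\hb N$ by a universal family of hyperplane sections, whose parameter space carries a nef bundle of very small height. The error then becomes uniformly small. This allows us to pass from $r$ to $r+1$. To pass from $k-1$ to $k$, we subtract $\hb L_1$ from $\hb M$ in small steps, and collect an effective cycle at each step.

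Both arguments draw on earlier ideas. Averaging over hyperplane sections underlies the description of heights by Chow forms \cite{BGS94}. Polarizations of height zero on a base come from Moriwaki \cite{Mor00}, and large multiples of them are combined with \eqref{YuanIneq} by Yuan and Zhang \cite[Chapter 5]{YZ26}. Subtracting a nef class gradually is the method of Boucksom--Favre--Jonsson \cite{BFJ09} and Ikoma \cite{Iko15} for the Diskant inequality.

\subsection{Organization of the paper}
In Section \ref{SecEff}, we recall arithmetic cycles and establish the formal properties of the relation $\preceq$.

In Section \ref{SecUniv}, we study universal hyperplane sections and carry out the induction on $r$.

In Section \ref{SecBig}, we carry out the induction on $k$ and prove Theorems \ref{Big} and \ref{Siu}.

In Section \ref{SecHt}, we prove Theorems \ref{Ht} and \ref{Dyn}.

In Section \ref{SecSharp}, we show that the constants are optimal.

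\subsection{Notation and Terminology}\label{Notation}

\textbf{1.} Varieties and subvarieties are integral. A variety over a number field is regarded as a variety over $\mb Q$.

\textbf{2.} An \emph{arithmetic variety} is an integral scheme, flat and projective over $\mb Z$, with smooth generic fiber. By resolution of singularities, every integral flat projective scheme over $\mb Z$ receives a birational morphism from an arithmetic variety, called a \emph{generic resolution}. Integral models and closures of subvarieties may have singular generic fiber, and intersection numbers on them can be computed on a generic resolution.

\textbf{3.} Hermitian metrics are smooth and invariant under complex conjugation. We write tensor products additively and allow rational coefficients, in particular in the theorems above. We put $\hb L(t)=(\mc L,e^{-t}\|\cdot\|)$, and $\hb O$ is the trivial bundle with the trivial metric. A section is \emph{small} if its supremum norm is at most $1$. Pull-backs are omitted from the notation when the morphism is clear.

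\textbf{4.} A Hermitian line bundle is \emph{nef} if its curvature is semipositive and its degree on every one-dimensional integral closed subscheme is nonnegative. We call $\hb A$ \emph{ample} if $\mc A$ is ample, the curvature is positive, and $H^0(\mc X,m\mc A)$ is generated by sections of supremum norm less than $1$ for all large $m$. If $\hb A$ is ample, then $\hb A+\hb L$ is ample for nef $\hb L$, and $m\hb A+\hb L$ is ample for arbitrary $\hb L$ and large $m$. Intersection numbers of nef bundles are nonnegative, and those of ample bundles are positive. See \cite{Zha95a,Mor14}.

\textbf{5.} An adelic line bundle on a projective variety is called \emph{nef} if it is a limit, in the sense of \cite{Zha95b}, of nef Hermitian $\mb Q$-line bundles on integral models.

\section{Effective arithmetic cycles}\label{SecEff}

We use two results in codimension one. In them, $\avol$ is the usual arithmetic volume, defined by counting small sections.

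\begin{thm}\label{YF}
Let $\mc X$ be an arithmetic variety of relative dimension $d\geq1$.
\begin{enumerate}
\item \textup{(\cite[Theorem 2.2]{Yua08}; see also \cite[Theorem 5.2.2]{YZ26})} The inequality \eqref{YuanIneq} holds for all nef $\hb L$ and $\hb M$.
\item \textup{(Arithmetic Fujita approximation, \cite{Yua09,Che10})} Suppose $\avol(\hb D)>0$ and $\eps>0$. Then there are a birational morphism $\mu:\mc X'\ra\mc X$ of arithmetic varieties and a nef Hermitian $\mb Q$-line bundle $\hb P$ on $\mc X'$ such that $(\hb P^{d+1})>\avol(\hb D)-\eps$ and a positive multiple of $\mu^*\hb D-\hb P$ has a nonzero small section.
\end{enumerate}
\end{thm}

We need to push cycles forward by morphisms that are not smooth, so we work with the arithmetic $D$-cycles of \cite{KM01} and \cite[Chapter 5]{Mor14}. Such a cycle of codimension $k$ is a pair $(Z,g)$, where $Z$ is a cycle of codimension $k$ on $\mc X$ and $g$ is any real current of type $(k-1,k-1)$ on $\mc X(\mb C)$ on which complex conjugation acts by $(-1)^{k-1}$. The group $\CH^k_D(\mc X)$ is the quotient by the pairs $(0,\partial u+\ov\partial v)$ and $(\di(\phi),-\log|\phi|^2\delta_Y)$, where $\phi$ is a nonzero rational function on an integral closed subscheme $Y$ of codimension $k-1$. The group $\CH^k(\mc X)$ of \cite{GS90} is the subgroup on which $dd^cg+\delta_Z$ is smooth. We use the following standard facts from these references.

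\begin{itemize}
\item A Hermitian line bundle $\hb L$ defines an operator $\CH^k_D(\mc X)\ra\CH^{k+1}_D(\mc X)$. For $Z$ integral and any nonzero rational section $s$ of $\mc L|_Z$, it is given by
\begin{equation}\label{c1}
\hb L\cdot(Z,g)=\big(\di(s),\,-\log\|s\|^2\delta_Z+c_1(\hb L)\wedge g\big).
\end{equation}
These operators commute with each other and are additive in $\hb L$.
\item A morphism $\varphi:\mc W\ra\mc X$ of arithmetic varieties induces a push-forward $\varphi_*(Z,g)=(\varphi_*Z,\varphi_*g)$ on classes, and $\varphi_*(\varphi^*\hb L\cdot z)=\hb L\cdot\varphi_*z$.
\item In top codimension there is a degree map $(\sum n_P P,g)\mapsto\sum n_P\log\#\kappa(P)+\frac12\int g$, which gives the arithmetic intersection numbers.
\end{itemize}

From now on, classes lie in $\CH_D^k(\mc X)\otimes_{\mb Z}\mb R$, and $[\Phi]=\Phi\cdot[\mc X]$. Positive currents are understood to be strongly positive. We write $z\leq z'$ if $z'-z$ is effective. If an element of $\CH^k_D(\mc X)$ becomes effective after tensoring with $\mb R$, then a positive multiple of it is the class of one effective pair. Indeed, a rational linear system with a nonnegative real solution has a nonnegative rational solution.

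\begin{lem}\label{Eff}
Let $\varphi:\mc W\ra\mc X$ be a morphism of arithmetic varieties, and let $\hb A$ be ample on $\mc X$. Then $\varphi_*$ and multiplication by $\varphi^*\hb A$ preserve effective classes. An effective class of top codimension has nonnegative degree.
\end{lem}

\begin{proof}
Only the assertion about $\varphi^*\hb A$ needs an argument. A multiple of $\varphi^*\hb A$ is generated by small sections. For each integral $Z\subset\mc W$, one of them does not vanish identically on $Z$, and we use it in \eqref{c1}. Since the curvature is semipositive, the resulting pair is effective whenever $g$ is positive.
\end{proof}

The generically effective elements of $S^k(\mc X)$ form a convex cone. By Lemma \ref{Eff}, generic effectivity is preserved under multiplication by ample bundles, and it holds for products of ample bundles.

\begin{lem}\label{Order}
Let $\Phi\in S^k(\mc X)$.
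\begin{enumerate}
\item The relation $\preceq$ does not depend on $\hb A$. The cone $\{\Phi\succeq0\}$ meets every finite-dimensional subspace of $S^k(\mc X)$ in a closed set.
\item If $\Phi\succeq0$ and $\hb L$ is nef, then $\hb L\cdot\Phi\succeq0$. Hence $\Phi$ has nonnegative intersection with any $d+1-k$ nef bundles. If $\hb P\preceq\hb P'$ are both nef, then $0\preceq\hb P^k\preceq(\hb P')^k$.
\item Let $\hb M$ be nef with $(\hb M^{d+1})>0$. If $\Phi\succeq0$, then $\Phi+\eps\hb M^k$ is generically effective for every $\eps>0$.
\item Let $\mu:\mc X'\ra\mc X$ be birational. Then $\Phi$ is generically effective if and only if $\mu^*\Phi$ is, and $\Phi\succeq0$ if and only if $\mu^*\Phi\succeq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The space $S^k(\mc X)$ is spanned by products $\hb B_1\cdots\hb B_k$ of ample bundles. If every $m\hb A-\hb B_i$ is ample, then $m^k\hb A^k-\hb B_1\cdots\hb B_k$ is a sum of such products. So for each $\Psi\in S^k(\mc X)$ there is $C>0$ such that $C\hb A^k\pm\Psi$ are both generically effective. Taking for $\Psi$ the $k$-th power of another ample bundle gives the first claim. Letting $\Psi$ run over a basis of the subspace gives the second.

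(2) For rational $\eps>0$, the product $(\hb L+\eps\hb A)(\Phi+\eps\hb A^k)$ is generically effective. Let $\eps\ra0$ and apply (1). The other claims follow from Lemma \ref{Eff} and the factorization of $(\hb P')^k-\hb P^k$.

(3) A bundle with a nonzero small section is effective over the complement of the divisor of that section. By \eqref{YuanIneq}, we therefore have $\hb M\succeq c\hb A$ for a small rational $c>0$. Then (2) gives $\Phi+\eps\hb M^k\succeq\eps c^k\hb A^k$, which proves the claim.

(4) Generic effectivity clearly passes from $\Phi$ to $\mu^*\Phi$. Conversely, choose a dense open $U\subset X$ over which $\mu$ is an isomorphism, such that $\mu^*\Phi$ is effective over $\mu^{-1}(U)$. If the image of $\varphi:\mc W\ra\mc X$ meets $U$, then $\varphi$ lifts to a rational map $\mc W\dashrightarrow\mc X'$. Let $\mc W'$ be a generic resolution of its graph. The class of $\Phi$ on $\mc W'$ is effective, and its push-forward to $\mc W$ is $[\varphi^*\Phi]$. This proves the first equivalence. By (1) and (3), the relation $\preceq$ on $\mc X'$ can be defined with $\mu^*\hb A$ in place of an ample bundle, and the second equivalence follows.
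\end{proof}

We shall prove the following statement for all $k,r\geq0$ by induction.

\medskip
\noindent$\mathrm S(k,r)$: \emph{Let $\mc X$ be an arithmetic variety of relative dimension $d\geq1$ with $k+r\leq d+1$. Let $\hb M$ be nef, and let $\Lambda=\hb L_1\cdots\hb L_k$ and $\Theta=\hb N_1\cdots\hb N_r$ be products of nef bundles. Then}
\begin{equation}\label{Skr}
\big(\hb M^{d+1-r}\cdot\Theta\big)\,\Lambda\cdot\Theta\preceq\binom{d+1-r}{k}\big(\Lambda\cdot\hb M^{d+1-r-k}\cdot\Theta\big)\,\hb M^k\cdot\Theta.
\end{equation}

For $k=0$ the two sides are equal. By Lemma \ref{Order}(1), it is enough to prove \eqref{Skr} for ample bundles.

\section{Universal hyperplane sections}\label{SecUniv}

In this section we show that $\mathrm S(k,r)$ implies $\mathrm S(k,r+1)$. We first approximate the metric of an ample bundle by integral sections.

\begin{lem}\label{Sections}
Let $\hb N$ be an ample Hermitian line bundle on $\mc X$, and let $\eta>0$. There are integers $m,a\geq1$ and sections $s_0,\ldots,s_a\in H^0(\mc X,m\mc N)$ which generate $m\mc N$ and satisfy
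\[
\max_i\|s_i(x)\|\geq1,\qquad\sum_i\|s_i(x)\|\leq e^{\eta m}\qquad\text{for all }x\in\mc X(\mb C).
\]
\end{lem}

\begin{proof}
Fix small sections $u_1,\ldots,u_b$ generating some $m_0\mc N$, and let $m$ be a large multiple of $m_0$. The lattice $H^0(\mc X,m\mc N)$ has rank $R=O(m^d)$. Choose a conjugation-invariant volume form and an $L^2$-orthonormal basis $\sigma_1,\ldots,\sigma_R$ of $H^0(\mc X,m\mc N)\otimes\mb R$. It is also an orthonormal basis of the space of holomorphic sections on $\mc X(\mb C)$. By the Bergman kernel asymptotics \cite{Tia90,Bou90}, the function $m^{-d}\sum_i\|\sigma_i(x)\|^2$ lies between two positive constants, uniformly in $x$ and in large $m$. Hence $\|\sigma_i\|_{\sup}=O(m^{d/2})$, and $\max_i\|\sigma_i(x)\|\geq c$ for a constant $c>0$.

The lattice contains $R$ linearly independent small sections. So every real section lies within distance $R$ of a lattice point, for the supremum norm. Choose such a lattice point for each $(R+1)\sigma_i/c$. At every $x$, one of these lattice points has norm at least $1$. Together with the powers $u_j^{m/m_0}$ they generate $m\mc N$. The sum of all their supremum norms is bounded by a polynomial in $m$, so it is at most $e^{\eta m}$ for large $m$.
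\end{proof}

Let $t_0,\ldots,t_a$ be the coordinates on $\mb P^a=\mb P^a_{\mb Z}$. For an integer $\nu\geq1$, let $\hb Q_\nu$ be the hyperplane bundle with the metric
\[
\|t_i\|=|t_i|\Big/\Big(\sum_j|t_j|^{2\nu}\Big)^{1/(2\nu)}.
\]
The bundle $\nu\hb Q_\nu$ is the pull-back of $\hb Q_1$ by the $\nu$-th power map, which has degree $\nu^a$. Thus $\hb Q_\nu$ is nef, and
\[
h_\nu:=\big(\hb Q_\nu^{a+1}\big)=h_1/\nu\longrightarrow0\qquad(\nu\ra\infty).
\]
Let $\mc W$ be an arithmetic variety and $p:\mc W\times\mb P^a\ra\mc W$ the projection. Then
\begin{equation}\label{PushQ}
p_*[\hb Q_\nu^{a}]=[\mc W],\qquad p_*[\hb Q_\nu^{a+1}]=(0,2h_\nu),\qquad p_*[\hb Q_\nu^{j}]=0\quad\text{for }j\neq a,a+1.
\end{equation}
To see this, apply \eqref{c1} successively with the sections $t_0,\ldots,t_a$. The cases $j\leq a$ are then immediate. After $a+1$ steps the cycle is zero, and the current is the pull-back of a measure of mass $2h_\nu$ on $\mb P^a(\mb C)$. A further factor $c_1(\hb Q_\nu)$ annihilates this current.

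Now fix a rational $\eta>0$ and sections as in Lemma \ref{Sections}. Let
\[
\mc Y\subset\mc X\times\mb P^a
\]
be the zero scheme of the section $S=\sum_is_it_i$ of $m\hb N+\hb Q_\nu$. As the $s_i$ generate $m\mc N$, the projection $\pi:\mc Y\ra\mc X$ is a $\mb P^{a-1}$-bundle. For a morphism $\varphi:\mc W\ra\mc X$ of arithmetic varieties, $\mc Y_{\mc W}=\mc Y\times_{\mc X}\mc W$ is therefore an arithmetic variety. We put
\[
z_j=\pi_*\big(\hb Q_\nu^j\cdot[\mc Y_{\mc W}]\big),
\]
which is a class of codimension $j-a+1$ on $\mc W$.

\begin{lem}\label{Push}
Let $\delta$ be a rational number with $h_\nu\leq\delta\leq\eta m$. For every $\varphi:\mc W\ra\mc X$ we have $z_j=0$ if $|j-a|>1$, and
\[
z_{a-1}=[\mc W],\qquad m[\hb N]\leq z_a\leq m[\hb N(2\eta)],\qquad 0\leq z_{a+1}\leq m\delta\,[\hb N\cdot\hb O(1)].
\]
\end{lem}

\begin{proof}
On $\mc W\times\mb P^a$, formula \eqref{c1} gives
\[
(\mc Y_{\mc W},0)=[m\hb N+\hb Q_\nu]+(0,\log\|S\|^2).
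\]
Multiply by $\hb Q_\nu^j$ and push forward by $p$. Since $c_1(\hb Q_\nu)^{a+1}=0$, the last term contributes only when $j=a$. By \eqref{PushQ}, we obtain the stated vanishing, the value of $z_{a-1}$, and
\[
z_a=m[\hb N]+\big(0,2(h_\nu+\psi)\big),\qquad z_{a+1}=\big(0,2mh_\nu c_1(\hb N)\big),
\]
where
\[
\psi(x)=\int_{\mb P^a(\mb C)}\log\|S(x,t)\|\,c_1(\hb Q_\nu)^a.
\]
It remains to show that $-h_\nu\leq\psi\leq\eta m$.

The measure $c_1(\hb Q_\nu)^a$ has mass $1$, and $\|S(x,t)\|\leq\sum_i\|s_i(x)\|$. This gives the upper bound. For the lower bound, fix $x$ and choose $i$ with $\|s_i(x)\|\geq1$. The measure is invariant under rotations of the coordinate $t_i$. Averaging over these rotations and applying Jensen's formula, we get
\[
\psi(x)\geq\log\|s_i(x)\|+\int\log\|t_i\|\,c_1(\hb Q_\nu)^a\geq\big(\hb Q_\nu^a\cdot\di(t_i)\big)-h_\nu\geq-h_\nu.\qedhere
\]
\end{proof}

\begin{prop}\label{StepR}
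For $k\geq1$ and $r\geq0$, the statement $\mathrm S(k,r)$ implies $\mathrm S(k,r+1)$.
\end{prop}

\begin{proof}
We may assume that all the given bundles on $\mc X$ are ample. Put $\Lambda=\hb L_1\cdots\hb L_k$, $\Theta=\hb N_1\cdots\hb N_r$, $\hb N=\hb N_{r+1}$ and $\ell=d-r\geq k$. Fix a rational $\eta>0$ and a real number
\[
c>c_\eta:=\binom{\ell}{k}\frac{\big(\Lambda\cdot\hb M^{\ell-k}\cdot\Theta\cdot\hb N(2\eta)\big)}{\big(\hb M^{\ell}\cdot\Theta\cdot\hb N\big)}.
\]
It suffices to prove
\begin{equation}\label{GoalR}
\Lambda\cdot\Theta\cdot\hb N\preceq c\,\hb M^k\cdot\Theta\cdot\hb N(2\eta).
\end{equation}
Indeed, $\hb N(2\eta)=\hb N+2\eta\hb O(1)$, so Lemma \ref{Order}(1) allows us to let $c\ra c_\eta$ and then $\eta\ra0$.

Construct $\mc Y$ from $\hb N$ and $\eta$ as above. It has dimension $d+a=\ell+r+a$. Let $T$ be an integer so large that $\delta=T^{-2}$ is at most $\eta m$, and choose $\nu$ with $h_\nu\leq\delta$. On $\mc Y$ we consider the nef bundle
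\[
\hb M_T=\hb M+T\hb Q_\nu.
\]
Its top self-intersection is at least $T^{a-1}(\hb M^{d+1})>0$. Expanding in powers of $T$ and applying Lemma \ref{Push} with $\mc W=\mc X$, we find
\begin{align*}
\big(\hb M_T^{\ell+a}\cdot\Theta\big)_{\mc Y}&\geq\binom{\ell+a}{a}T^am\big(\hb M^\ell\cdot\Theta\cdot\hb N\big),\\
\big(\Lambda\cdot\hb M_T^{\ell+a-k}\cdot\Theta\big)_{\mc Y}&\leq\binom{\ell+a-k}{a}T^am\big(\Lambda\cdot\hb M^{\ell-k}\cdot\Theta\cdot\hb N(2\eta)\big)+C\big(T^{a-1}+\delta T^{a+1}\big),
\end{align*}
where $C$ is independent of $T$ and $\nu$. The error term equals $2CT^{a-1}$, and
\[
\binom{\ell+a}{k}\binom{\ell+a-k}{a}=\binom{\ell}{k}\binom{\ell+a}{a}.
\]
Hence, for all large $T$, the statement $\mathrm S(k,r)$ on $\mc Y$ gives $\Lambda\cdot\Theta\preceq c\,\hb M_T^k\cdot\Theta$.

Fix such a $T$, and let $\eps>0$. By Lemma \ref{Order}(2) and (3), the polynomial
\[
\Xi=\big(c\,\hb M_T^k-\Lambda\big)\cdot\Theta\cdot\hb Q_\nu^a+\eps\,\hb M_T^{k+r+a}
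\]
is effective over a dense open subset $U'$ of the generic fiber of $\mc Y$. Since $\pi$ is flat, $U=\pi(U')$ is open and dense in $X$. Let $\varphi:\mc W\ra\mc X$ be a morphism whose image meets $U$. Then the image of $\mc Y_{\mc W}\ra\mc Y$ meets $U'$, so the class of $\Xi$ on $\mc Y_{\mc W}$ is effective. Its push-forward to $\mc W$ is the effective class
\[
c\,\hb M^k\cdot\Theta\cdot z_a+ckT\,\hb M^{k-1}\cdot\Theta\cdot z_{a+1}-\Lambda\cdot\Theta\cdot z_a+\eps\sum_{j=a-1}^{a+1}\binom{k+r+a}{j}T^j\,\hb M^{k+r+a-j}\cdot z_j.
\]
By Lemma \ref{Eff}, we may multiply the inequalities of Lemma \ref{Push} by ample bundles from $\mc X$. We use the lower bound for $z_a$ in the negative term, use the upper bounds in the other terms, and divide by $m$. This shows that
\[
c\,\hb M^k\cdot\Theta\cdot\hb N(2\eta)+\frac{ck}{T}\,\hb M^{k-1}\cdot\Theta\cdot\hb N\cdot\hb O(1)-\Lambda\cdot\Theta\cdot\hb N+\eps\Psi_T
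\]
has an effective class on $\mc W$, where $\Psi_T\in S^{k+r+1}(\mc X)$ depends neither on $\eps$ nor on $\varphi$. So this polynomial is effective over $U$. Letting $\eps\ra0$ and then $T\ra\infty$, we obtain \eqref{GoalR} from Lemma \ref{Order}(1).
\end{proof}

\section{The high-codimensional bigness theorem}\label{SecBig}

We now increase the codimension. The bundle $\hb L_1$ serves as the auxiliary factor in the induction hypothesis.

\begin{prop}\label{StepK}
Let $1\leq k\leq d+1$, and assume $\mathrm S(k-1,1)$. Let $\hb L_1,\ldots,\hb L_k,\hb M$ be nef on $\mc X$, put $\Lambda=\hb L_1\cdots\hb L_k$, and suppose
\[
0<v<\big(\hb M^{d+1}\big)-\binom{d+1}{k}\big(\Lambda\cdot\hb M^{d+1-k}\big).
\]
Then there are a birational morphism $\mu:\mc X'\ra\mc X$ and a nef $\hb P$ on $\mc X'$ such that $(\hb P^{d+1})>v$ and $\mu^*(\hb M^k-\Lambda)-\hb P^k$ is generically effective. Moreover, $\hb M^k-\Lambda$ is generically effective.
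\end{prop}

\begin{proof}
It suffices to find a nef $\hb P$ with $(\hb P^{d+1})>v$ and $\hb P^k\preceq\mu^*(\hb M^k-\Lambda)$. Both conclusions then follow from Lemma \ref{Order}(3) and (4), after $\hb P$ is multiplied by a rational number slightly less than $1$.

Adding a small ample bundle to each $\hb L_i$ preserves the hypothesis and increases $\Lambda$ for the relation $\preceq$. So we may assume that the $\hb L_i$ are ample. Choose $b>0$ with
\[
\binom{d+1}{k}\big(\Lambda\cdot\hb M^{d+1-k}\big)\leq b<\big(\hb M^{d+1}\big)-v.
\]

We construct nef bundles $\hb P_0=\hb M,\hb P_1,\hb P_2,\ldots$ on a tower of birational models of $\mc X$. By Lemma \ref{Order}(4), they can be compared on any common model. Write
\[
v_j=\big(\hb P_j^{d+1}\big),\qquad w_j=(d+1)\big(\hb P_j^d\cdot\hb L_1\big),
\]
and fix a rational $\eps>0$ with $v_0-b-\eps w_0-\eps>\max\{v,\eps w_0\}$. Each step will satisfy
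\begin{equation}\label{Step}
\hb P_{i+1}+\eps\hb L_1\preceq\hb P_i,\qquad v_{i+1}\geq v_i-\eps w_i-2^{-i-1}\eps.
\end{equation}

Suppose that $\hb P_0,\ldots,\hb P_j$ have been constructed and that $\eps(w_1+\cdots+w_{j-1})<b$, an empty sum being $0$. By \eqref{Step} and Lemma \ref{Order}(2), we have $w_j\leq w_0$ and
\begin{equation}\label{Vj}
v_j\geq v_0-\eps w_0-b-\eps>\max\{v,\eps w_j\}.
\end{equation}
If $\eps(w_1+\cdots+w_j)\geq b$, we stop. Otherwise, Theorem \ref{YF}(1) gives
\[
\avol(\hb P_j-\eps\hb L_1)\geq v_j-\eps w_j>0,
\]
and Theorem \ref{YF}(2) provides $\hb P_{j+1}$ satisfying \eqref{Step}. After $j$ steps we have $j\eps\hb L_1\preceq\hb M$, so $j\eps(\hb L_1^{d+1})\leq(\hb M\cdot\hb L_1^d)$. The construction therefore stops at some index $J\geq1$.

Let $1\leq j\leq J$. From \eqref{Step} and Lemma \ref{Order}(2),
\begin{equation}\label{Gain}
\hb P_{j-1}^k\succeq(\hb P_j+\eps\hb L_1)^k\succeq\hb P_j^k+k\eps\,\hb P_j^{k-1}\cdot\hb L_1.
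\end{equation}
Apply $\mathrm S(k-1,1)$ to $\hb L_2,\ldots,\hb L_k$ and $\hb P_j$, with $\Theta=\hb L_1$. It gives
\[
\big(\hb P_j^d\cdot\hb L_1\big)\,\Lambda\preceq\binom{d}{k-1}\big(\Lambda\cdot\hb P_j^{d+1-k}\big)\,\hb P_j^{k-1}\cdot\hb L_1.
\]
Since $\hb P_j\preceq\hb M$ and $(d+1)\binom{d}{k-1}=k\binom{d+1}{k}$, we deduce that
\[
w_j\,\Lambda\preceq kb\,\hb P_j^{k-1}\cdot\hb L_1.
\]
Insert this in \eqref{Gain} and sum over $j$. We obtain
\[
\hb M^k-\hb P_J^k\succeq\frac{\eps(w_1+\cdots+w_J)}{b}\,\Lambda\succeq\Lambda.
\]
By \eqref{Vj} we have $v_J>v$, so we can take $\hb P=\hb P_J$.
\end{proof}

\begin{thm}\label{Siu2}
The statement $\mathrm S(k,r)$ holds for all $k,r\geq0$. In particular, Theorem \ref{Siu} holds.
\end{thm}

\begin{proof}
We argue by induction on $k$, the case $k=0$ being trivial. Assume $\mathrm S(k-1,r)$ for all $r$. Let $\hb L_1,\ldots,\hb L_k,\hb M$ be ample, and let $t>0$ be a rational number with
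\[
t\binom{d+1}{k}\big(\Lambda\cdot\hb M^{d+1-k}\big)<\big(\hb M^{d+1}\big).
\]
Proposition \ref{StepK}, applied with $t\hb L_1$ in place of $\hb L_1$, gives $t\Lambda\preceq\hb M^k$. Letting $t$ tend to its supremum, we get $\mathrm S(k,0)$. Proposition \ref{StepR} then gives $\mathrm S(k,r)$ for all $r$.
\end{proof}

\begin{thm}\label{Big2}
Let $1\leq k\leq d+1$, let $\hb M$ be nef, and let $\Lambda$ be a product of $k$ nef bundles. Then
\[
\avol\big(\hb M^k-\Lambda\big)\geq\big(\hb M^{d+1}\big)-\binom{d+1}{k}\big(\Lambda\cdot\hb M^{d+1-k}\big).
\]
If the right side is positive, then $\hb M^k-\Lambda$ is generically effective, and a positive multiple of its class is represented by an effective cycle with a positive Green current.
\end{thm}

\begin{proof}
We may assume that the right side is positive. By Theorem \ref{Siu2}, Proposition \ref{StepK} applies, and it gives the volume bound and the generic effectivity. As noted in Section \ref{SecEff}, a positive multiple of the class is then represented by one effective pair $(Z,g)$. The current $dd^cg+\delta_Z$ depends only on the class, so it is smooth. Thus $g$ is a Green current for $Z$.
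\end{proof}

The effectivity criterion extends to push-forwards of nef products. Examples are the Segre classes defined by a nef tautological bundle on a projective bundle, and the class $\pi_{1*}[\pi_2^*\hb H^k]$ attached to a rational self-map.

\begin{cor}\label{Bpf}
Let $\pi:\mc Y\ra\mc X$ be a surjective morphism of arithmetic varieties of relative dimension $e$, and let $1\leq k\leq d+1$. Let $\hb L_1,\ldots,\hb L_{k+e}$ be nef on $\mc Y$, and put $\beta=\pi_*[\hb L_1\cdots\hb L_{k+e}]$. If $\hb M$ is nef on $\mc X$ and
\[
\big(\hb M^{d+1}\big)>\binom{d+1}{k}\big(\hb M^{d+1-k}\cdot\beta\big),
\]
then $[\hb M^k]-\beta$ is effective.
\end{cor}

\begin{proof}
Choose an ample $\mb Q$-bundle $\hb B$ on $\mc Y$ so small that the hypothesis still holds for the bundles $\hb L_i'=\hb L_i+\hb B$. Put $\Theta=\hb L'_{k+1}\cdots\hb L'_{k+e}$. Then $\pi_*[\Theta]=q[\mc X]$ with $q>0$. Theorem \ref{Siu} on $\mc Y$, with $r=e$, gives
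\[
q^{-1}\hb M^k\cdot\Theta\succeq\hb L'_1\cdots\hb L'_{k+e}\succeq\hb L_1\cdots\hb L_{k+e}+\hb B^{k+e}.
\]
Hence $q^{-1}\hb M^k\cdot\Theta-\hb L_1\cdots\hb L_{k+e}$ is generically effective. The push-forward of its class is $[\hb M^k]-\beta$.
\end{proof}

\section{Heights of subvarieties and arithmetic degrees}\label{SecHt}

Let $\Phi\in S^k(\mc X)$ be effective over $U$. Taking for $\mc W$ a generic resolution of the closure $\mc V$ of a subvariety $V$, we see that
\begin{equation}\label{Generic}
(\Phi\cdot\mc V)\geq0\quad\text{for every subvariety $V\subset X$ of dimension $k-1$ meeting $U$.}
\end{equation}

\begin{thm}\label{Ht2}
Under the hypotheses of Theorem \ref{Ht}, there are $\eps>0$ and a dense open $U\subset X$ such that
\[
\big(\ov M^k\cdot V\big)\geq\big(\ov L_1\cdots\ov L_k\cdot V\big)+\eps\big(A^{k-1}\cdot V\big)
\]
for every subvariety $V$ of dimension $k-1$ meeting $U$.
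\end{thm}

\begin{proof}
Fix a nef Hermitian $\mb Q$-line bundle $\hb A$ extending $A$ on some model. Choose rational numbers $0<\theta<1$ and $\gamma>0$ with
\[
\theta\big(\ov M^{d+1}\big)>\binom{d+1}{k}\big(\ov L_1\cdots\ov L_k\cdot\ov M^{d+1-k}\big),\qquad
\big(\ov M^{d+1}\big)>\binom{d+1}{k}\gamma\big(A^{k-1}\cdot M^{d+1-k}\big).
\]
Approximate $\ov M$ and the $\ov L_i$ by nef bundles $\hb M$ and $\hb L_i$ on a common model that also carries $\hb A$. When the metrics of one factor change, an intersection number with $V$ changes by at most the distance between the metrics times the degree of $V$ with respect to the other $k-1$ factors \cite[Section 1]{Zha95b}. This degree is at most a fixed multiple of $(A^{k-1}\cdot V)$. We can therefore choose the approximation so close that the two strict inequalities persist, and that each of $(\ov M^k\cdot V)$ and $(\ov L_1\cdots\ov L_k\cdot V)$ changes by at most $\eps(A^{k-1}\cdot V)$ for all $V$, where $\eps=(1-\theta)\gamma/3$.

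On a generic resolution of the model, Theorem \ref{Big2} shows that
\[
\theta\hb M^k-\hb L_1\cdots\hb L_k\qquad\text{and}\qquad\hb M^k-\gamma\,\hb O(1)\cdot\hb A^{k-1}
\]
are generically effective. Add $1-\theta$ times the second to the first and apply \eqref{Generic}. For $V$ meeting a suitable dense open set, over which the resolution is an isomorphism, we get
\[
\big(\hb M^k\cdot\mc V\big)\geq\big(\hb L_1\cdots\hb L_k\cdot\mc V\big)+3\eps\big(A^{k-1}\cdot V\big).
\]
The theorem follows from the choice of the approximation.
\end{proof}

For the lower bound in Theorem \ref{Dyn}, we need to recover intersection numbers from general subvarieties. We cut by sections as in \cite[Lemma 2.3]{Son23}, using the following result of Qu and Yin.

\begin{thm}[\cite{QY24}, Theorem 1.5]\label{Demailly}
Let $\mc X$ be a normal arithmetic variety, let $\hb B$ be ample, and let $Y\subset X$ be a proper closed subset. There are nonzero sections $s_i\in H^0(\mc X,m_i\mc B)$ such that $m_i^{-1}\log\|s_i\|\ra0$ in $L^1$, and $\di(s_i)$ has no vertical component and contains no irreducible component of $Y$.
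\end{thm}

\begin{lem}\label{Converse}
Let $1\leq k\leq d+1$. If $\Phi\in S^k(\mc X)$ satisfies \eqref{Generic} for a dense open $U$, then $(\Phi\cdot\hb B^{d+1-k})\geq0$ for every nef $\hb B$.
\end{lem}

\begin{proof}
We use induction on $d+1-k$. If it is $0$, take $V=X$. Otherwise we may assume that $\mc X$ is normal and $\hb B$ is ample. Apply Theorem \ref{Demailly} with $Y=X\setminus U$. Since curvature forms are smooth, \eqref{c1} gives
\[
\big(\Phi\cdot\hb B^{d+1-k}\big)=\lim_{i\ra\infty}\frac1{m_i}\big(\Phi\cdot\hb B^{d-k}\cdot\di(s_i)\big).
\]
Each component of $\di(s_i)$ is horizontal. It meets $U$, because otherwise its generic fiber would be a component of $Y$. Hence $\Phi$ satisfies \eqref{Generic} for some dense open set on a generic resolution of that component. By induction, every term of the limit is nonnegative.
\end{proof}

\begin{thm}\label{Dyn2}
Let $f$, $F$ and $\hb H$ be as in Section \ref{Intro}, and let $1\leq k\leq d$. Then
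\[
\frac{\adeg_k(F)}{\big(\hb H^{d+1}\big)}\leq\rho_k(f)\leq\binom{d+1}{k}\frac{\adeg_k(F)}{\big(\hb H^{d+1}\big)},
\]
and $\lim_n\rho_k(f^n)^{1/n}=\max\{\lambda_k(f),\lambda_{k-1}(f)\}$.
\end{thm}

\begin{proof}
Work on a generic resolution of the graph of $F$, and put $\Phi_c=c\,\pi_1^*\hb H^k-\pi_2^*\hb H^k$. If $V$ meets the open set over which $\pi_1$ is an isomorphism, then
\[
\big(\Phi_c\cdot\pi_1^{\#}\mc V\big)=c\big(\hb H^k\cdot\mc V\big)-\adeg_k(F,\mc V).
\]
Thus $\rho_k(f)$ is the infimum of the numbers $c$ for which $\Phi_c$ satisfies \eqref{Generic} for some dense open set.

Let $c$ be rational and greater than $\binom{d+1}{k}\adeg_k(F)/(\hb H^{d+1})$. Then $\Phi_c$ is generically effective, by Theorem \ref{Big2} with $\hb M=\pi_1^*\hb H$ and $\Lambda=c^{-1}\pi_2^*\hb H^k$. This proves the upper bound. Conversely, if $\Phi_c$ satisfies \eqref{Generic}, then Lemma \ref{Converse} with $\hb B=\pi_1^*\hb H$ gives $c(\hb H^{d+1})\geq\adeg_k(F)$. This proves the lower bound. For the last assertion, apply both bounds to $f^n$ and use \cite[Theorem 3.2]{Son23}.
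\end{proof}

\section{Optimality of the constants}\label{SecSharp}

\begin{prop}\label{Sharp}
Let $d,k\geq1$ and $r\geq0$ with $k+r\leq d+1$.
\begin{enumerate}
\item The constant $\binom{d+1-r}{k}$ in Theorem \ref{Siu} cannot be replaced by a smaller one. The same holds for $\binom{d+1}{k}$ in Theorems \ref{Big} and \ref{Ht}.
\item Suppose $2k\leq d+1$, and let $0<t<1$ be rational. There is a sequence of examples with
\[
\binom{d+1}{k}\frac{\big(\Lambda\cdot\hb M^{d+1-k}\big)}{\big(\hb M^{d+1}\big)}\longrightarrow t,\qquad
\frac{\avol\big(\hb M^k-\Lambda\big)}{\big(\hb M^{d+1}\big)}\longrightarrow1-t.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $k+r=d+1$, the two sides in Theorem \ref{Siu} have the same degree, which is positive for ample bundles. Suppose $k+r\leq d$, and let $\mc X=\mb P^k\times\mb P^{d-k}$. Let $\hb L$ be the pull-back of $\hb Q_\nu$ from the first factor, and let $\hb H$ be the pull-back of the twisted bundle $\hb Q_1(1)$ from the second. Put $\hb M=\hb L+\hb H$. By \eqref{PushQ}, the only nonzero numbers $(\hb L^i\cdot\hb H^{d+1-i})$ are
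\[
\big(\hb L^k\cdot\hb H^{d+1-k}\big)=h,\qquad\big(\hb L^{k+1}\cdot\hb H^{d-k}\big)=h_\nu,
\]
where $h>0$ does not depend on $\nu$.

Take $\Lambda=\hb L^k$ and $\Theta=\hb H^r$. As $\nu\ra\infty$,
\[
\big(\hb M^{d+1-r}\cdot\Theta\big)\longrightarrow\binom{d+1-r}{k}h,\qquad\big(\Lambda\cdot\hb M^{d+1-r-k}\cdot\Theta\big)\longrightarrow h.
\]
Both $\Lambda\cdot\Theta$ and $\hb M^k\cdot\Theta$ have intersection number $h$ with $\hb H^{d+1-r-k}$. So a smaller constant fails even after intersecting with a power of a nef bundle. A smaller constant in Theorem \ref{Big} or Theorem \ref{Ht} would give such a numerical inequality for $r=0$, by rescaling $\hb L_1$ and applying Lemma \ref{Converse}.

(2) In the same example, take $\Lambda=t\hb L^k$. The first limit follows from the computation above. In view of Theorem \ref{Big2}, it remains to bound the volume from above. Let $\hb P$ be nef on a birational model, with $(\hb P^{d+1})>0$ and $\hb P^k\preceq\hb M^k-t\hb L^k$. Put
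\[
x_i=\big(\hb L^k\cdot\hb P^i\cdot\hb H^{d+1-k-i}\big),\qquad0\leq i\leq d+1-k.
\]
Then $x_0=h$ and $x_k\leq(\hb L^k\cdot\hb M^k\cdot\hb H^{d+1-2k})=h+kh_\nu$. By \eqref{YuanIneq}, we have $\hb P\succeq c\hb H$ for some $c>0$, so all the $x_i$ are positive. The arithmetic Khovanskii--Teissier inequality \cite[Theorem 2.9]{Iko15} gives $x_i^2\geq x_{i-1}x_{i+1}$. Since $k\leq d+1-k$, it follows that
\[
x_{d+1-k}\leq h\,(1+kh_\nu/h)^{(d+1-k)/k}.
\]
Now apply $\mathrm S(k,0)$ to $\hb L^k$ and $\hb P$, and intersect with $\hb H^{d+1-k}$. We obtain
\[
\big(\hb P^{d+1}\big)\,h\leq\binom{d+1}{k}x_{d+1-k}\big(\hb P^k\cdot\hb H^{d+1-k}\big)\leq\binom{d+1}{k}x_{d+1-k}\,(1-t)h.
\]
Therefore
\[
\avol\big(\hb M^k-\Lambda\big)\leq(1-t)\binom{d+1}{k}h\,(1+kh_\nu/h)^{(d+1-k)/k}.
\]
Since $h_\nu\ra0$ and $(\hb M^{d+1})\ra\binom{d+1}{k}h$, this proves the second limit.
\end{proof}

\end{document}
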